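\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newtheorem{pro}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{as}{Assumption}
\newtheorem{rem}{Remark}[section]
\newtheorem{pr}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\LARGE\bf Duesenberry's Consumption Problem: A Short Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Jeon and Koo solved the consumption and investment problem of an agent who loses utility whenever consumption changes. We give a short, self-contained proof of their entire solution: the dual value function, the duality theorem, the $(s,S)$ consumption rule, the optimal wealth and portfolio, and the U-shape of the risky share. One integration by parts bounds the utility of every plan, shows that the candidate attains the bound, and proves that the candidate is admissible. The dual value is then read off the budget. Uniqueness of the free boundaries follows from uniqueness of the optimal plan, and the U-shape follows from a second derivative test.
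\end{abstract}

\section{Introduction}

\begin{quote}
\dots\ a man's habitual standard of life usually has the first claim on his income \dots\ \citep[Chapter 8]{Keynes}.
\end{quote}

\citet{CJK18}, henceforth CJK, formalize the idea of \citet{Duesenberry} that consumption decisions are hard to reverse. Their agent pays a utility cost for each rise and each fall of consumption. Their main result is a complete solution of the model (Propositions 3.1--3.3 and Theorems 3.1--3.3 there). Consumption is constant while the ratio of wealth to consumption is inside an explicit band, and it moves just enough to keep the ratio from leaving. The risky share is U-shaped across the band. This paper proves all six statements by a shorter route.

Let $z_t$ be the ratio of the shadow price of wealth to marginal utility along the candidate plan. The proof rests on the inequality
\begin{equation}\label{eq:idea}
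\text{utility of any plan, net of adjustment costs}\ \le\ \text{constant}+\E\int_0^\infty e^{-\delta t}z_t\,u(c_t)\,dt ,
\end{equation}
which is an equality for the candidate. The right side has no adjustment costs and can be maximized date by date. First-order arguments of this kind are known. Our contribution is to remove most of the work that has surrounded them in this problem.

First, admissibility needs no argument of its own. The identity behind \eqref{eq:idea} computes the candidate's expected adjustment cost and shows that it is finite. We never estimate the reflection terms.

Second, the dual value function is a by-product. The date-by-date maximum is a constant multiple of expenditure, so the dual value follows from initial wealth. We use no Hamilton--Jacobi--Bellman (HJB) inequality, no smoothness across the free boundaries, and no convexity of the dual value function.

Third, the equation for the free boundaries needs only the intermediate value theorem. Every root yields an optimal plan, and the optimal plan is unique, so there is only one root. All the signs we need come from a single sign change of a second derivative.

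Finally, the U-shape takes a few lines. The risky share is governed by the quotient of two solutions of one linear equation, and that equation makes every critical point of the quotient a strict maximum.

\subsection{Literature Review}

The model and the results are those of CJK; see also \citet{CJK22}. CJK prove a verification theorem for the HJB equation, solve a double obstacle problem, and establish uniqueness of the boundaries by a convexity computation. They then integrate the solution, check regularity and growth in three regions, and return to the primal problem through a Lagrangian argument. The passage to a static budget goes back to \citet{KLS} and \citet{CoxH}. The dual problem has the structure of the costly reversible investment problem of \citet{AE}, to whom we owe the reduction to one equation for the ratio of the thresholds. The vanishing of a derivative of the marginal value at the thresholds is the super contact condition of \citet{Dumas}.

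The closest work, and the simplest earlier treatment we know, is \citet{CJ26}. Its Theorem 1 derives the optimal policy without an HJB equation, using the same adjoint process $H(z_t)$ and the same complementarity that we use. We claim no novelty for that idea. There the band is first shown to exist and to be unique as the solution of a boundary value problem. Three further lemmas, on the adjoint process, the budget and admissibility, then feed a general verification theorem. Here one identity does the work of the adjoint lemma, the admissibility lemma and the verification theorem, and uniqueness of the band is a corollary. We also obtain the dual value and the U-shape, which are not part of that theorem. On the other hand, that paper allows logarithmic utility, a zero interest rate and peer effects.\footnote{This comparison rests on the statements of its Lemma 1 and Theorem 1 and on the proof of the latter in its Section EC.2.3. We have not examined the proofs of the auxiliary lemmas, and individual computations below may have counterparts there.}

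First-order conditions for singular consumption problems are developed by \citet{BR}. Replacing a problem with frictions by a frictionless one that dominates it is the shadow price method \citep{KMK}, and bounds by time-additive utilities with adjusted discount weights appear in \citet{Wakai}. \citet{HJO} treat a stochastic risk premium by a different method, based on a Dynkin game.

Section \ref{sec:model} sets out the model, and Sections \ref{sec:solution} and \ref{sec:risk} state the results. Section \ref{sec:conclusion} contains closing remarks. The appendix gives the proofs, which use only standard stochastic calculus and the existence of two-sided reflection.

\section{Model}\label{sec:model}

Let $B$ be a Brownian motion with its augmented filtration. The interest rate is $r\neq0$, and the stock has drift $\mu>r$ and volatility $\sigma>0$. Put $\theta=(\mu-r)/\sigma$. An agent who consumes at rate $c_t$ and holds $\pi_t$ dollars in the stock has wealth
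\begin{equation}\label{eq:wealth}
dX_t=[rX_t+(\mu-r)\pi_t-c_t]\,dt+\sigma\pi_t\,dB_t,\qquad X_0=X>0 .
\end{equation}
Let $u(c)=c^{1-\gamma}/(1-\gamma)$ with $\gamma>0$, $\gamma\ne1$, and let $I(y)=y^{-1/\gamma}$ be the inverse of $u'$.

Fix an inherited consumption rate $c>0$. A \emph{plan} is a nonnegative adapted process $C=(c_t)$, left-continuous with right limits, such that $c_0=c$ and $v_t=u(c_t)$ has finite variation on bounded intervals. Write $v_t=u(c)+v_t^+-v_t^-$ for the Jordan decomposition. With a discount rate $\delta>0$, the utility of the plan is
\[
U(C)=\E\int_0^\infty e^{-\delta t}\big(v_t\,dt-\alpha\,dv_t^+-\beta\,dv_t^-\big).
\]
Integrals against $dv^\pm$ include the jump from time $0$ to time $0+$.

\begin{dfn}
A plan belongs to $\Pi(c)$ if $\E\int_0^\infty e^{-\delta t}(|v_t|\,dt+\alpha\,dv_t^++\beta\,dv_t^-)<\infty$. A pair $(C,\pi)$ is admissible if $C\in\Pi(c)$, $\pi$ is progressively measurable with $\int_0^t\pi_s^2\,ds<\infty$ a.s.\ for all $t$, and $X_t\ge0$ for all $t$.
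\end{dfn}

\begin{as}
$K\equiv r+\dfrac{\delta-r}{\gamma}+\dfrac{\gamma-1}{2\gamma^2}\theta^2>0$.
\end{as}

\begin{as}
$0\le\delta\alpha<1$, $\beta\ge0$ and $\alpha+\beta>0$.
\end{as}

\begin{pr}[Primal problem]\label{pr:primal}
Find $V(X,c)=\sup U(C)$ over all admissible pairs $(C,\pi)$.
\end{pr}

\begin{rem}
CJK also write the costs in the form $u'(c_t)\,dc_t^\pm$. At a jump this means the integral of $u'$ across the jump, as in their original definition of utility and in their formula for the dual value. The conditions $r\ne0$ and $\alpha+\beta>0$ are implicit in CJK, whose formulas are otherwise undefined.\footnote{The duality theorem survives when $\alpha=\beta=0$. Plans reflected as in Appendix \ref{app:A}, but in the band $[1-\varepsilon,1]$, lie between $(1-\varepsilon)^{1/\gamma}$ and $1$ times Merton's consumption for $t>0$. Hence $V$ and the dual value $J$ are Merton's functions $K^{-\gamma}u(X)$ and $\gamma y^{1-1/\gamma}/((1-\gamma)K)$.}
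\end{rem}

\section{Solution Analysis}\label{sec:solution}

\subsection{The Problem Reformulation}

Let $\xi_t=\exp(-(r+\theta^2/2)t-\theta B_t)$, and for $y>0$ let $y_t=ye^{\delta t}\xi_t$. By \eqref{eq:wealth} and It\^o's formula,
\begin{equation}\label{eq:M}
M_t=\xi_tX_t+\int_0^t\xi_sc_s\,ds\quad\text{is a local martingale.}
\end{equation}
For an admissible pair $M$ is nonnegative and hence a supermartingale, so
\begin{equation}\label{eq:budget}
\E\int_0^\infty\xi_tc_t\,dt\le X .
\end{equation}

\begin{pr}[Dual problem]\label{pr:dual}
For $y>0$, find
\[
J(y,c)=\sup_{C\in\Pi(c)}\Big\{U(C)-\E\int_0^\infty e^{-\delta t}y_tc_t\,dt\Big\}.
\]
\end{pr}

\subsection{Solution: Dual Value Function}

Let $m_2<0<m_1$ be the roots of $Q(m)=\frac{\theta^2}{2}m^2+(\delta-r-\frac{\theta^2}{2})m-\delta$. Since $Q(1)=-r$, neither root equals $1$. Since $Q(1-1/\gamma)=-K<0$, the numbers $k_i=1-\gamma+\gamma m_i$ satisfy $k_2<0<k_1$. Put
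\[
\kappa=\frac{1-\delta\alpha}{1+\delta\beta}\in(0,1),\qquad
g_m(w)=\frac{m-1}{m}\cdot\frac{\kappa-w^m}{w-w^m},
\]
and consider the equation
\begin{equation}\label{eq:root}
g_{m_1}(w)=g_{m_2}(w),\qquad 0<w<1 .
\end{equation}
This is the equation $f(w)=0$ of CJK, because their function is
$f(w)=m_1m_2(w^{m_1}-w)(1-w^{1-m_2})\big(g_{m_1}(w)-g_{m_2}(w)\big)$.
Given a root $w$, define
\[
b_\beta=(1+\delta\beta)g_{m_1}(w),\qquad b_\alpha=wb_\beta,\qquad
D_i=\frac{(\alpha-\frac1\delta)m_l+(m_l-1)\frac{b_\alpha}{r}}{m_l-m_i}\quad\text{for }\{i,l\}=\{1,2\},
\]
and, for $b_\alpha\le z\le b_\beta$,
\[
H(z)=\sum_{i=1}^2D_i\Big(\frac z{b_\alpha}\Big)^{m_i}+\frac1\delta-\frac zr,\qquad
j(z)=\sum_{i=1}^2\frac{D_i}{k_i}\Big(\frac z{b_\alpha}\Big)^{m_i}+\frac1{\delta(1-\gamma)}-\frac zr .
\]
We write $\cX=-j'$ and $p=-H'$. Let $\hat c$ be the point of $[I(y/b_\alpha),I(y/b_\beta)]$ nearest to $c$.

\begin{pro}\label{pro:dual}
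Equation \eqref{eq:root} has exactly one root, and $0<b_\alpha<b_\beta$. Problem \ref{pr:dual} has a unique optimal plan, and
\begin{equation}\label{eq:J}
J(y,c)=\hat c^{\,1-\gamma}j(y\hat c^{\,\gamma})+
\begin{cases}
\alpha\,(u(c)-u(\hat c)) & \text{on }\mathbf{IR}=\{y\le b_\alpha u'(c)\},\\
0 & \text{on }\mathbf{NR}=\{b_\alpha u'(c)<y<b_\beta u'(c)\},\\
-\beta\,(u(c)-u(\hat c)) & \text{on }\mathbf{DR}=\{y\ge b_\beta u'(c)\}.
\end{cases}
\end{equation}
The ratio $J_c/u'(c)$ equals $\alpha$ on $\mathbf{IR}$, equals $-\beta$ on $\mathbf{DR}$, and lies strictly between these values on $\mathbf{NR}$.
\end{pro}
\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\begin{thm}\label{thm:duality}
For all $X,c>0$,
\[
V(X,c)=\min_{y>0}\big(J(y,c)+yX\big),
\]
and the minimum is attained at exactly one point $y^*$.
\end{thm}
\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\subsection{Optimal Strategies}

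Put $y_t^*=y^*e^{\delta t}\xi_t$.

\begin{pro}\label{pro:consumption}
Problem \ref{pr:primal} has a unique optimal plan $C^*$, namely the reflected plan \eqref{eq:plan} with $y=y^*$. Its Jordan decomposition $c_t^*=c+c_t^{*,+}-c_t^{*,-}$ satisfies
\begin{align*}
c_t^{*,+}&=\max\Big\{0,\ -c+\sup_{0\le s<t}\big(c_s^{*,-}+I(y_s^*/b_\alpha)\big)\Big\},\\
c_t^{*,-}&=\max\Big\{0,\ c+\sup_{0\le s<t}\big(c_s^{*,+}-I(y_s^*/b_\beta)\big)\Big\}.
\end{align*}
\end{pro}

\begin{thm}\label{thm:wealth}
Let $z_t=y_t^*(c_{t+}^*)^\gamma$. The optimal wealth and portfolio are
\begin{align*}
X_t^*&=c_{t+}^*\cX(z_t)=c_{t+}^*\Big[\frac1r-\sum_{i=1}^2\frac{D_im_i}{k_ib_\alpha}\Big(\frac{z_t}{b_\alpha}\Big)^{m_i-1}\Big],\\
\pi_t^*&=-\frac\theta\sigma c_{t+}^*z_t\cX'(z_t)=\frac\theta\sigma c_{t+}^*\sum_{i=1}^2\frac{D_im_i(m_i-1)}{k_ib_\alpha}\Big(\frac{z_t}{b_\alpha}\Big)^{m_i-1}.
\end{align*}
The numbers $\underline x=\cX(b_\beta)$ and $\bar x=\cX(b_\alpha)$ satisfy $0<\underline x<\bar x$, and $X_t^*/c_{t+}^*\in[\underline x,\bar x]$ for all $t\ge0$. Consumption is continuous after time zero. It rises only when this ratio equals $\bar x$ and falls only when it equals $\underline x$. Almost surely, consumption is constant on an open time interval if and only if $\underline x<X_t^*/c_t^*<\bar x$ throughout that interval.
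\end{thm}
\begin{proof}
Both results are proved in Appendix \ref{app:B}.
\end{proof}

\section{Risk Attitude and Risky Share}\label{sec:risk}

Following CJK, define the revealed coefficient of relative risk aversion by
\[
\mathrm{RCRRA}(t)=\frac{\mu-r}{\sigma^2}\,\frac{X_t^*}{\pi_t^*}.
\]
It is inversely proportional to the risky share, so a hump in one is a U-shape in the other.

\begin{thm}\label{thm:RCRRA}
\begin{itemize}
\item[(a)] $\mathrm{RCRRA}(t)\ge\gamma$ for all $t\ge0$.
\item[(b)] At a given consumption level $c$, RCRRA is a continuous function of wealth on $[c\underline x,c\bar x]$, and it equals $\gamma$ at both endpoints. There is a point $\hat X\in(c\underline x,c\bar x)$ such that RCRRA is strictly increasing to the left of $\hat X$ and strictly decreasing to the right.
\end{itemize}
\end{thm}
\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

The printed statement of Theorem 3.3(b) in CJK interchanges the two directions of monotonicity. Their proof and their discussion have the directions given here.

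\section{Concluding Remarks}\label{sec:conclusion}

The boundary condition $H'(b_\alpha)=H'(b_\beta)=0$ carries most of the argument. It removes the reflection terms from the marginal value of consumption, which gives \eqref{eq:idea}. It removes them from wealth, which shows that the plan can be financed. It also makes the risky share equal to Merton's at the thresholds. Once the first two facts are in hand, the value function and the uniqueness of the thresholds follow without further analysis.

\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proof of Proposition \ref{pro:dual}}\label{app:A}

Write $a=b_\alpha$, $b=b_\beta$ and $\cL=\frac{\theta^2}2z^2\partial_z^2+(\delta-r)z\partial_z-\delta$, so that $\cL z^m=Q(m)z^m$. Term by term,
\begin{equation}\label{eq:ode}
\cL H=z-1,\qquad \cL j=z-\frac1{1-\gamma},\qquad H=(1-\gamma)j+\gamma zj' .
\end{equation}
Differentiating these three identities shows that $p$ and $\cX$ both solve
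\begin{equation}\label{eq:pricing}
\tfrac{\theta^2}2z^2\phi''+(\delta-r+\theta^2)z\phi'-r\phi+1=0,
\end{equation}
and that
\begin{equation}\label{eq:link}
\cX+\gamma z\cX'=p .
\end{equation}

\medskip
\noindent\textbf{(Step 1)} \emph{A root exists, and every root gives $0<a<b$ and}
\begin{equation}\label{eq:bc}
H(a)=\alpha,\qquad H(b)=-\beta,\qquad H'(a)=H'(b)=0 .
\end{equation}

As $w\downarrow0$, we have $g_{m_1}(w)\to+\infty$ and $g_{m_2}(w)\to1-1/m_2$. At $w=\kappa$, we have $g_{m_1}=1-1/m_1<1-1/m_2=g_{m_2}$. So \eqref{eq:root} has a root. Until Step 5, $w$ is any root. Since $w^{m_2}>1$, we have $g_{m_2}(w)>0$, and therefore $0<a<b$.

For $\{i,l\}=\{1,2\}$, the combination $m_lH-zH'$ does not contain $D_l$. Computing it, we find that $H(z)=h$ and $H'(z)=0$ hold together if and only if, for both values of $i$,
\[
(m_l-m_i)D_i\Big(\frac za\Big)^{m_i}=m_l\Big(h-\frac1\delta\Big)+(m_l-1)\frac zr
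=\frac2{\theta^2}\Big(\frac{1-\delta h}{m_i}-\frac z{m_i-1}\Big).
\]
The last equality uses $m_1m_2=-2\delta/\theta^2$ and $(m_1-1)(m_2-1)=-2r/\theta^2$. At $(z,h)=(a,\alpha)$ this condition is the definition of $D_i$. At $(z,h)=(b,-\beta)$ it then reads
\[
\frac{1-\delta\alpha}{m_i}-\frac{wb}{m_i-1}=w^{m_i}\Big(\frac{1+\delta\beta}{m_i}-\frac b{m_i-1}\Big).
\]
This is $b=(1+\delta\beta)g_{m_i}(w)$, which holds for both $i$ by \eqref{eq:root}.

\medskip
\noindent\textbf{(Step 2)} \emph{We have $p>0$ on $(a,b)$, so that $-\beta\le H\le\alpha$. Moreover, $\cX'<0$ and $\cX>p\ge0$ on $[a,b]$.}

Write $H''=E_1z^{m_1-2}+E_2z^{m_2-2}$. By \eqref{eq:bc}, $H''$ has integral zero over $[a,b]$ and is not identically zero. As $z^{2-m_2}H''=E_1z^{m_1-m_2}+E_2$ is monotone, $H''$ changes sign exactly once. Hence $H'$ has one strict sign on $(a,b)$, and that sign is negative because $H(a)>H(b)$. So $H''$ passes from negative to positive, which forces $E_1>0>E_2$. Since $k_1>0>k_2$,
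\[
-\cX'=j''=\frac{E_1}{k_1}z^{m_1-2}+\frac{E_2}{k_2}z^{m_2-2}>0 .
\]
Now \eqref{eq:link} gives $\cX>p$.

\medskip
\noindent\textbf{(Step 3)} \emph{The candidate plan and its price.}

We use the two-sided regulator \citep[Chapter 2]{Harrison}. Let $x$ be a continuous adapted process that starts in a nondegenerate compact interval. Then there are continuous nondecreasing adapted processes $\ell^\pm$, starting at zero, such that $x+\ell^+-\ell^-$ stays in the interval, $\ell^+$ grows only when this sum is at the lower end, and $\ell^-$ grows only when it is at the upper end.

Fix $y>0$ and apply this to $x_t=\log(y_t\hat c^{\,\gamma})$ and $[\log a,\log b]$. With $\ell=\ell^+-\ell^-$, define the plan $C^y$ and the process $z$ by
\begin{equation}\label{eq:plan}
c_0^y=c,\qquad c_t^y=\hat c\,e^{\ell_t/\gamma}\quad(t>0),\qquad z_t=y_t(c_{t+}^y)^\gamma\in[a,b].
\end{equation}
Then $dz_t=z_t[(\delta-r)\,dt-\theta\,dB_t+d\ell_t]$. The plan rises only when $z_t=a$ and falls only when $z_t=b$. This includes its possible jump at time zero.

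Put $X_t^y=c_{t+}^y\cX(z_t)>0$ and $\pi_t^y=-\frac\theta\sigma c_{t+}^yz_t\cX'(z_t)$. In It\^o's formula for $X^y$, the coefficient of $d\ell_t$ is $c_t^y(\cX+\gamma z\cX')/\gamma=c_t^yp(z_t)/\gamma$, which vanishes when $z_t\in\{a,b\}$. By \eqref{eq:pricing}, the remaining terms are
\[
dX_t^y=c_t^y\big[r\cX(z_t)-1-\theta^2z_t\cX'(z_t)\big]dt-\theta c_t^yz_t\cX'(z_t)\,dB_t .
\]
Thus $(C^y,\pi^y,X^y)$ satisfies \eqref{eq:wealth} with initial wealth $\hat c\,\cX(z_0)$.

Call a process $W$ \emph{tame} if $\sup_t|W_t|$ and $\int_0^\infty|W_t|\,dt$ are integrable and $W_t\to0$ a.s. With $\lambda=\theta(1/\gamma-1)$, the process
\[
\Gamma_t=e^{-\delta t}y_t^{1-1/\gamma}=\Gamma_0\exp\big(\lambda B_t-(K+\lambda^2/2)t\big)
\]
is tame. Indeed, its exponent has negative drift, $\E\Gamma_t=\Gamma_0e^{-Kt}$, and the supremum of the exponent is exponentially distributed with rate $1+2K/\lambda^2>1$. Because $c_{t+}^y=(z_t/y_t)^{1/\gamma}$ and $z_t\in[a,b]$, the processes $\xi_tX_t^y$ and $e^{-\delta t}u(c_t^y)$ are bounded by constant multiples of $\Gamma_t$. So they are tame too. Localizing \eqref{eq:M} and passing to the limit gives
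\begin{equation}\label{eq:price}
\E\int_0^\infty\xi_tc_t^y\,dt=\hat c\,\cX(z_0).
\end{equation}

\medskip
\noindent\textbf{(Step 4)} \emph{The plan $C^y$ belongs to $\Pi(c)$, and every $C\in\Pi(c)$ satisfies}
\begin{equation}\label{eq:key}
U(C)\le H(z_0)u(c)+\E\int_0^\infty e^{-\delta t}z_tu(c_t)\,dt,\qquad\textit{with equality for }C=C^y .
\end{equation}

By It\^o's formula, \eqref{eq:ode} and $H'(a)=H'(b)=0$, the process $N_t=e^{-\delta t}H(z_t)+\int_0^te^{-\delta s}(1-z_s)\,ds$ is a continuous local martingale. For any plan, integration by parts gives
\[
e^{-\delta t}H(z_t)v_t=H(z_0)u(c)+\int_{[0,t)}e^{-\delta s}H(z_s)\,dv_s-\int_0^te^{-\delta s}(1-z_s)v_s\,ds+\int_0^tv_s\,dN_s .
\]
Suppose that $e^{-\delta t}v_t$ is tame, and let finite stopping times $\tau_n\uparrow\infty$ localize the last term. Since $z$ and $H(z)$ are bounded, dominated convergence gives
\begin{equation}\label{eq:identity}
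\lim_{n\to\infty}\E\int_{[0,\tau_n)}e^{-\delta t}H(z_t)\,dv_t=\E\int_0^\infty e^{-\delta t}(1-z_t)v_t\,dt-H(z_0)u(c).
\end{equation}

For $C^y$, tameness holds by Step 3, and $H(z_t)\,dv_t=\alpha\,dv_t^++\beta\,dv_t^-$ by \eqref{eq:bc}. By monotone convergence, the left side of \eqref{eq:identity} is the expected adjustment cost. That cost is therefore finite, so $C^y\in\Pi(c)$, and \eqref{eq:identity} rearranges to equality in \eqref{eq:key}.

Now let $C\in\Pi(c)$. By Tonelli's theorem, $\int_0^\infty e^{-\delta t}dv_t^\pm=\delta\int_0^\infty e^{-\delta t}v_t^\pm\,dt$. One of these two random variables is integrable because $\alpha+\beta>0$, and then so is the other because $v^+-v^-=v-u(c)$. As $e^{-\delta t}v_t^\pm\le\delta\int_t^\infty e^{-\delta s}v_s^\pm\,ds$, the process $e^{-\delta t}v_t$ is tame. By Step 2, $H(z_t)\,dv_t\le\alpha\,dv_t^++\beta\,dv_t^-$. So the left side of \eqref{eq:identity} is at most the expected adjustment cost, which is \eqref{eq:key}.

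\medskip
\noindent\textbf{(Step 5)} \emph{The dual value and the uniqueness of the root.}

For $t>0$ we have $z_tu'(c_t^y)=y_t$. Hence the strictly concave function $x\mapsto z_tu(x)-y_tx$ has its only maximum at $c_t^y$, where it equals $\frac\gamma{1-\gamma}y_tc_t^y$. Subtract $\E\int_0^\infty e^{-\delta t}y_tc_t\,dt$ from both sides of \eqref{eq:key}. It follows that $C^y$ solves Problem \ref{pr:dual}, and that any other solution agrees with it almost everywhere, hence at all times by left-continuity. By \eqref{eq:price} and the last identity in \eqref{eq:ode},
\[
J(y,c)=H(z_0)u(c)+\frac\gamma{1-\gamma}\,y\hat c\,\cX(z_0)=\hat c^{\,1-\gamma}j(z_0)+H(z_0)\big(u(c)-u(\hat c)\big).
\]
This is \eqref{eq:J}, because $z_0=a$ on $\mathbf{IR}$, $\hat c=c$ on $\mathbf{NR}$, and $z_0=b$ on $\mathbf{DR}$. Differentiating \eqref{eq:J} gives $J_c=u'(c)H(z_0)$, so the statement about $J_c$ follows from Step 2.

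Finally, Problem \ref{pr:dual} does not involve $w$, so all roots produce the same optimal plan. For $y=1$, this plan has $c_{0+}^y=a^{1/\gamma}$ when $c$ is small and $c_{0+}^y=b^{1/\gamma}$ when $c$ is large. Hence all roots give the same $a$ and $b$, and therefore the same $w=a/b$. \qed

\section{Proofs of Theorem \ref{thm:duality}, Proposition \ref{pro:consumption} and Theorem \ref{thm:wealth}}\label{app:B}

\noindent\textbf{(Step 1)} \emph{Duality.}

As a function of $y$, the price \eqref{eq:price} equals $(a/y)^{1/\gamma}\cX(a)$ on $\mathbf{IR}$, $c\,\cX(yc^\gamma)$ on $\mathbf{NR}$, and $(b/y)^{1/\gamma}\cX(b)$ on $\mathbf{DR}$. It is continuous and decreases strictly from $\infty$ to $0$. So it equals $X$ at exactly one point $y^*$. Put $C^*=C^{y^*}$. By Steps 3 and 4 of Appendix \ref{app:A}, the pair $(C^*,\pi^{y^*})$ is admissible from initial wealth $X$.

For every admissible pair and every $y>0$, \eqref{eq:budget} gives
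\begin{equation}\label{eq:weak}
U(C)\le U(C)-\E\int_0^\infty e^{-\delta t}y_tc_t\,dt+yX\le J(y,c)+yX .
\end{equation}
Both inequalities are equalities for $(C,y)=(C^*,y^*)$. This proves the duality formula and the optimality of $C^*$.

If $C$ is any optimal plan and $y$ is any minimizer, then \eqref{eq:weak} is again an equality, so $C=C^y$ by uniqueness in Problem \ref{pr:dual}. Taking $y=y^*$ gives $C=C^*$. Taking $C=C^*$ shows that $C^y$ has price $X$, so $y=y^*$.

\medskip
\noindent\textbf{(Step 2)} \emph{The formulas.}

For $s>0$ we have $c_s^*\ge I(y_s^*/a)$, that is,
\[
-c+c_s^{*,-}+I(y_s^*/a)\le c_s^{*,+},
\]
with equality wherever $c^{*,+}$ grows. At $s=0$, the positive part of the left side is $c_{0+}^{*,+}$. Taking the supremum over $s<t$ gives the first formula of Proposition \ref{pro:consumption}. The second follows in the same way from $c_s^*\le I(y_s^*/b)$.

The formulas of Theorem \ref{thm:wealth} are $X^{y^*}$ and $\pi^{y^*}$. No other portfolio finances $C^*$. Indeed, for any that does, the supermartingale \eqref{eq:M} satisfies $M_t\ge\E[\int_0^\infty\xi_sc_s^*\,ds\mid\mathcal F_t]$. The right side has mean $X=M_0\ge\E M_t$, so equality holds. This determines wealth, and hence the portfolio almost everywhere.

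\medskip
\noindent\textbf{(Step 3)} \emph{The $(s,S)$ rule.}

The ratio $X_t^*/c_{t+}^*$ equals $\cX(z_t)$, and $\cX$ is positive and strictly decreasing. So the remaining assertions restate the properties of \eqref{eq:plan}, except for the claim that consumption cannot stay constant through a visit to a threshold.

For rational $s>0$, let $\tau$ be the first time after $s$ at which $z_t\in\{a,b\}$. If $\tau<\infty$ and $c^*$ is constant just after $\tau$, then $\log y_t^*-\log y_\tau^*$ is nonnegative, or nonpositive, on an interval to the right of $\tau$. By the strong Markov property this has probability zero, because Brownian motion with drift takes both signs immediately. A union over the rational $s$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:RCRRA}}\label{app:C}

Let $R=p/\cX$. By \eqref{eq:bc} and Step 2 of Appendix \ref{app:A}, $R(a)=R(b)=0$ and $0<R<1$ on $(a,b)$. By \eqref{eq:link},
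\[
\mathrm{RCRRA}(t)=-\frac{\cX(z_t)}{z_t\cX'(z_t)}=\frac\gamma{1-R(z_t)} .
\]
This proves (a) and gives the values at the endpoints.

Suppose that $R'(\zeta)=0$ for some $\zeta\in(a,b)$. The function $\psi=p-R(\zeta)\cX=(R-R(\zeta))\cX$ satisfies $\psi(\zeta)=\psi'(\zeta)=0$ and $\psi''(\zeta)=R''(\zeta)\cX(\zeta)$. Since $p$ and $\cX$ both solve \eqref{eq:pricing},
\[
\tfrac{\theta^2}2\zeta^2R''(\zeta)\cX(\zeta)=-\big(1-R(\zeta)\big)<0 .
\]
So every critical point of $R$ in $(a,b)$ is a strict local maximum. There is at least one by Rolle's theorem. There cannot be two, since a local minimum would lie between them. Thus $R$ increases strictly up to a single point $\hat z$ and decreases strictly after it. Wealth $c\,\cX(z)$ is strictly monotone in $z$, so (b) holds with $\hat X=c\,\cX(\hat z)$. \qed

\end{document}
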